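\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\ensuremath{(T_t)_{t\geq 0}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Semigroups that model every aperiodic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $C_0$-semigroup satisfying the Frequent Hypercyclicity Criterion of Mangino and Peris is universal in the sense of Glasner and Weiss: every aperiodic probability preserving flow is isomorphic to the semigroup, endowed with a suitable invariant measure of full support. Pettis integrability of the orbits can moreover be weakened to the almost sure convergence of a Rademacher series. On spaces of non-trivial type, the weaker condition holds exactly when there is a square integrable Bernoulli measure with full support. For operators on general Banach spaces, such a measure does not imply universality. Applications are given to eigenvector fields and to translation semigroups.
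\end{abstract}

\maketitle

\section{Introduction}

Frequent hypercyclicity was introduced for operators by Bayart and Grivaux \cite{BG}, and for semigroups by Badea and Grivaux \cite{BaG}. Throughout, $X\neq\{0\}$ is a real or complex separable Banach space and $\T$ is a $C_0$-semigroup on $X$. A vector $x$ is \emph{frequently hypercyclic} if $\{t\geq0: T_tx\in U\}$ has positive lower density for each non-empty open set $U$. Mangino and Peris obtained the following continuous counterpart of the criterion of Bonilla and Grosse-Erdmann \cite{BGE}.

\begin{theorem}[{\cite[Theorem 2.2]{MP}}]\label{MP}
Suppose that $X_0$ is dense in $X$ and that the maps $S_t:X_0\to X$, $t>0$, satisfy, for each $x\in X_0$:
\begin{itemize}
\item[(i)] $T_tS_tx=x$ and $T_tS_rx=S_{r-t}x$ whenever $r>t>0$;
\item[(ii)] both $t\mapsto T_tx$ and $t\mapsto S_tx$ are Pettis integrable on the half-line.
\end{itemize}
Then $\T$ has a frequently hypercyclic vector.
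\end{theorem}

Murillo-Arcila and Peris \cite{MuP} later showed that these hypotheses give a strongly mixing invariant measure with full support. Bayart and Matheron \cite{BM} constructed mixing Gaussian measures from eigenvectors, and random series along orbits were used to produce frequently hypercyclic vectors in \cite{Gr1,Ag}. In these results the measure is of a special kind, built for the purpose.

One can ask for much more. By a \emph{flow} we mean a Borel action $(y,t)\mapsto y+t$ of $\R$ on a standard Borel space $Y$, preserving a probability measure $\mu$. It is \emph{aperiodic} if the periodic and fixed points form a null set. We call $\T$ \emph{universal} if every aperiodic flow is isomorphic to $(X,\nu,\T)$ for some invariant probability measure $\nu$ with full support. This notion is due to Glasner and Weiss \cite{GW}, who considered ergodic actions and constructed a universal representation for a large class of groups, including $\Z$ and $\R$.

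The closest earlier work is that of Grivaux \cite{Gr3}. She proved that an operator $T$ is universal for invertible ergodic systems if it has a bilateral orbit $(x_n)_{n\in\Z}$ such that $\sum x_n$ converges unconditionally, the $x_n$ span a dense subspace, and they cease to do so when some finite set of them is removed. She also gave variants in which the density assumption is relaxed. The last condition supplies a functional that sees only finitely many $x_n$, and nothing of this kind is available under the hypotheses of Theorem \ref{MP}. For related results on compact systems with specification, see \cite{CM}.

Our purpose is to strengthen the conclusion of Theorem \ref{MP} to universality, and at the same time to weaken its hypothesis to the almost sure convergence of $\sum_{n\in\Z}\pm u(n)$ along enough complete orbits $u$ (Theorem \ref{main}). The proof also works for single operators. Hence the Frequent Hypercyclicity Criterion for operators implies universality for invertible systems, with no further assumption.

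Universality obviously requires a Bernoulli measure with full support, and in Section \ref{bern} we study the converse. On spaces of non-trivial type, our hypothesis is equivalent to the existence of such a measure with finite second moment, so one square integrable Bernoulli model yields models of all aperiodic flows. On general Banach spaces the converse is false for operators, even with a finite second moment. In Section \ref{transl} we see that our criterion is necessary and sufficient for the classical translation semigroups, and that in general it is strictly weaker than that of Theorem \ref{MP}. The standard results on random series and Borel flows that we use are stated in an appendix as (A1)--(A6).

\section{Universality criterion for semigroups}

We denote by $(\eps_n)$ independent uniform signs, and we write $\norm{F}_2=(\E\norm{F}^2)^{1/2}$ and $M=\sup_{0\leq t\leq1}\norm{T_t}$. A \emph{complete orbit} is a map $u:\R\to X$ with $T_tu(s)=u(s+t)$ for $s\in\R$, $t\geq0$. It is automatically continuous.

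\begin{definition}
A complete orbit $u$ is a \emph{Rademacher orbit} if $\sum_{n\in\Z}\eps_nu(n)$ converges almost surely. The semigroup satisfies the \emph{Rademacher Criterion} if the vectors $u(0)$, with $u$ a Rademacher orbit, span a dense subspace of $X$.
\end{definition}

\begin{theorem}\label{main}
Let $\T$ satisfy the Rademacher Criterion; this is the case under the hypotheses of Theorem \ref{MP}. For every aperiodic flow $(Y,\mu)$ there are an invariant Borel set $Y_0$ of full measure and an injective Borel map $\Phi:Y_0\to X$ such that:
\begin{itemize}
\item[(i)] $\Phi(y+t)=T_t\Phi(y)$ for all $y\in Y_0$ and $t\geq0$;
\item[(ii)] $\Phi(y)$ is frequently hypercyclic for all $y\in Y_0$;
\item[(iii)] the image of $\mu$ under $\Phi$ has full support.
\end{itemize}
In particular, $\T$ is universal.
\end{theorem}

We need two lemmas. For a complete orbit $v$ set
\[
\gamma_v(r)=\sup\Big\|\sum_j\eps_jv(t_j)\Big\|_2,
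\]
the supremum being over all finite $1$-separated sets $\{t_j\}\subset\{|t|\geq r\}$. We call $v$ a \emph{pulse} if it is Lipschitz, $\gamma_v(0)<\infty$ and $\gamma_v(r)\to0$ as $r\to\infty$. Note that $\norm{v(t)}\leq\gamma_v(|t|)$.

\begin{lemma}\label{pulse}
The hypotheses of Theorem \ref{MP} imply the Rademacher Criterion. The latter implies that $\{v(0): v\text{ is a pulse}\}$ is dense in $X$.
\end{lemma}

\begin{proof}
As in \cite{MP}, we average orbits. For a complete orbit $u$ and $0<h<1$, the map $u_h(t)=h^{-1}\int_t^{t+h}u(s)\,ds$ is a complete orbit, and $u_h(0)\to u(0)$ as $h\to0$.

For $x\in X_0$, let $u(t)=T_tx$ if $t\geq0$ and $u(t)=S_{-t}x$ if $t<0$. This is a Pettis integrable complete orbit. By the countable additivity of the Pettis integral, $\sum u_h(n)$ converges unconditionally. This proves the first assertion.

Rademacher orbits form a vector space, so for the second assertion it suffices to show that $u_h$ is a pulse when $u$ is a Rademacher orbit. Since $u(n)\to0$ as $|n|\to\infty$, $u$ is bounded and $u_h$ is Lipschitz. For a $1$-separated set $\{t_j\}\subset\{|t|\geq r\}$ we have
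\[
\sum_j\eps_ju_h(t_j)=\frac1h\int_0^1T_s\Big(\sum_{(j,n):\ t_j\leq n+s<t_j+h}\eps_ju(n)\Big)ds .
\]
For fixed $s$, each $j$ and each $n$ occurs at most once in the inner sum, and $|n|\geq r-1$. By (A1), $\gamma_{u_h}(r)\leq Mh^{-1}\norm{\sum_{|n|\geq r-1}\eps_nu(n)}_2$, which is finite and tends to $0$.
\end{proof}

The second lemma replaces the finitely supported functional of \cite{Gr3}. We write $|\cdot|$ for the Euclidean norm on $\R^n$.

\begin{lemma}\label{ball}
Let $N\geq2$ and let $g:\R\to\R$ satisfy $g(0)=1$ and $\sum_jg(t_j)^2\leq16^{-2}$ for all $1$-separated sets $\{t_j\}\subset\{|t|\geq N/2\}$. Put
\[
G_\tau=\big(g(\tau+(j-l)N)\big)_{1\leq j,l\leq n}.
\]
Let $D,D'$ be diagonal matrices with diagonal entries $\pm1$, and let either $A=G_0D$, or $A=G_0D-G_\tau D'$ with $|g(\tau)|\leq1/2$. If $\alpha$ is uniform on $[0,1]^n$, $z\in\R^n$ and $0<40\delta\leq1$, then
\[
\PP\big(|A\alpha-z|\leq5\delta\sqrt n\big)\leq e^{2\pi n}(40\delta)^{n/4}.
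\]
\end{lemma}

\begin{proof}
Write $\tau=pN+\tau'$ with $p\in\Z$ and $|\tau'|\leq N/2$. Let $V_p$ have entries $1$ where $l=j+p$, and $0$ elsewhere. The rows of $G_\tau-g(\tau')V_p$ and of $G_0-I$ have norm at most $1/16$. Hence $A=A_0+H$, where $A_0=D$ or $A_0=D-g(\tau')V_pD'$, and $H$ has Hilbert--Schmidt norm at most $\sqrt n/8$. At most $n/4$ singular values of $H$ exceed $1/4$, so $|Ha|\leq|a|/4$ on a subspace of codimension at most $n/4$.

If $A_0=D$ or $p=0$, then $|A_0a|\geq|a|/2$ on $\R^n$. Otherwise let $Q$ be the set of $j\leq n$ for which $\lfloor(j-1)/|p|\rfloor$ is even. Then $\#Q\geq n/2$ and $Q\cap(Q-p)=\emptyset$, so $|A_0a|\geq|a|$ for $a$ supported by $Q$. In all cases $|Aa|\geq|a|/4$ on a subspace of dimension $d\geq n/4$. Thus $A$ has $d$ singular values at least $1/4$, and there is an orthogonal projection $\Pi$ of rank $d$ with $|Aa|\geq|\Pi a|/4$ for all $a$.

The difference $a$ of two points of our event satisfies $|\Pi a|\leq40\delta\sqrt n$ and $|a-\Pi a|\leq\sqrt n$. In any dimension, a ball of radius $\sqrt n$ has volume at most $e^{\pi n}\int e^{-\pi|x|^2}dx=e^{\pi n}$. So the event has volume at most $(40\delta)^de^{2\pi n}$.
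\end{proof}

The natural candidate for $\Phi(y)$ is a sum $\sum_t a(y+t)v(-t)$, but such a sum may diverge. We make the coefficients random, and independent along a long but finite piece of each orbit. To pass from one length to the next, we multiply them by variables which have mean zero and yet equal $1$ with high probability. Inserting new pieces of orbits along sparse towers is an idea of \cite{GW,Gr3}. Injectivity will come from Shannon's random coding argument, used to record names of orbits as in proofs of Krieger's generator theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Discarding a null set, we assume that the flow is free, and we give $Y$ the metric $d$ of (A4). Let $\mathcal P_k$ be a partition of $Y$ into $p_k$ Borel sets of diameter at most $2^{-k}$.

Fix a pulse $v$ with $\norm{v(0)}=1$ and a real-linear functional $x^*$ of norm one with $x^*v(0)=1$. Put $g=x^*\circ v$ and choose $\tau_0>0$ with $|g(t)|\leq1/2$ for $|t|\geq\tau_0$. For odd $k$ let $v_k=v$. For even $k$ choose pulses $v_k$ such that the vectors $v_k(0)$ form a dense sequence. Write $\gamma_k=\gamma_{v_k}$ and $B_k=2^{1+2+\dots+k}$.

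\step{Step 1. Parameters.} Starting with $\eta_0=J_0=1$ and $\Gamma_0=0$, we choose for each $k\geq1$, in this order:
\begin{itemize}
\item[(P1)] an integer $N_k\geq2$ with $\gamma_k(N_k/2)\leq4^{-k-1}$;
\item[(P2)] $0<\delta_k\leq2^{-k}$ with $p_k^{2^{k+6}N_k}e^{2\pi}(40\delta_k)^{1/4}\leq1/4$;
\item[(P3)] an integer $n_k\geq k$ so large that, with $w_k=n_kN_k$ and $L_k=2^{k+4}w_k$,
\begin{gather*}
w_k\geq J_{k-1},\qquad \operatorname{Lip}(v)\leq\delta_kn_k,\qquad 3L_kn_k^22^{-n_k}\leq2^{-k},\\
\Gamma_{k-1}(w_k)+\gamma_k(w_k)\leq\theta_k:=2^{-k-4}\min\{\eta_{k-1},\delta_k/(MN_k)\};
\end{gather*}
\item[(P4)] $0<\eta_k\leq\eta_{k-1}/2$ with $2\eta_k\sup_{t\leq3L_k}\norm{T_t}\leq\delta_k$;
\item[(P5)] an integer $J_k\geq4L_k$ with $\Gamma_k(J_k-k)\leq2^{-k}\eta_k$, where
\[
\Gamma_k(r)=6L_kB_{k+1}\sum_{i\leq k}\gamma_i(r).
\]
\end{itemize}
Once all of these are fixed, (A5) and (A6) give Borel sets $C_k$, visited by every orbit with gaps in $[L_k,2L_k]$, and Borel colourings $\chi_k:C_k\to\N$ such that $\chi_k(c)\neq\chi_k(c+t)$ whenever $c,c+t\in C_k$ and $0<|t|\leq3J_{k+1}$. The \emph{message} $m_k(c)$ of $c\in C_k$ is the list of the cells of $\mathcal P_k$ containing $c,c-1,\dots,c-2L_k$. There are at most $p_k^{4L_k}$ possible messages.

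\step{Step 2. Random maps.} On a probability space $(\Omega,\PP)$ take the following independent variables, for every level $k$, colour $\kappa$, index $1\leq j\leq n_k$ and message $m$:
\begin{itemize}
\item uniform signs $\eps(k,\kappa,j)$;
\item multipliers $\xi(k,\kappa)$, equal to $1$ with probability $1-2^{-k}$ and to $1-2^k$ otherwise, so that $\E\xi(k,\kappa)=0$;
\item codewords $\alpha(k,m)$, uniform on $[0,1]^{n_k}$ if $k$ is odd, and equal to $(1,\dots,1)$ if $k$ is even.
\end{itemize}
Define a random function $a_k$ on $Y$ by
\[
a_k(c+jN_k)=\eps(k,\chi_k(c),j)\,\alpha(k,m_k(c))_j\qquad(c\in C_k,\ 1\leq j\leq n_k),
\]
and $a_k=0$ elsewhere. Let $Z_k=C_k+[-w_k,2w_k]$. Put $b_k=0$ on $Z_k$. For $y\notin Z_k$ put $b_k(y)=\xi(k,\chi_k(c))$, where $c$ is the last point of $C_k$ before $y$ on its orbit. For $i\leq k$ let $\beta_{i,k}=a_ib_{i+1}\cdots b_k$, so that $\beta_{k,k}=a_k$ and $|\beta_{i,k}|\leq B_k$. Finally let
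\[
F_k(y)=\sum_{i\leq k}\ \sum_{|t|\leq J_k}\beta_{i,k}(y+t)\,v_i(-t).
\]
The sum is finite, because along an orbit each $a_i$ is supported by a $1$-separated set of times, which does not depend on $\omega\in\Omega$.

For fixed $y$, $I\subset[-J_k,J_k]$ and $s\in\R$, consider the old and the new parts
\[
O_k(I,s)=\sum_{i<k}\sum_{t\in I}\beta_{i,k}(y+t)v_i(s-t),\qquad
W_k(I,s)=\sum_{t\in I}a_k(y+t)v_k(s-t).
\]
For $s\geq0$ and $I=[-J_k,J_k]$, their sum is $T_sF_k(y)$. We claim that, if $I$ is not random and lies at distance at least $r$ from $s$, then
\begin{equation}\label{tail}
\norm{O_k(I,s)}_2\leq\Gamma_{k-1}(r),\qquad\norm{W_k(I,s)}_2\leq\gamma_k(r).
\end{equation}
Indeed, the points of $C_k$ that are involved have distinct colours, and so do those of $C_{k-1}$. Conditioning on everything except the signs of level $k$, we get the second inequality from (A1). In the same way, the term $i=k-1$ of $O_k$ is bounded by $B_k\gamma_{k-1}(r)$. For $i<k-1$, group the times according to the preceding visit to $C_{k-1}$. Each group has at most $2L_{k-1}+1$ relevant times, so we can split the sum into that many sums, each with at most one time from each group. Conditionally on everything except the multipliers of level $k-1$, the coefficients of each of these sums are independent, centred and bounded by $B_k$. By (A1), each sum contributes at most $2B_k\gamma_i(r)$. This proves \eqref{tail}.

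We say that a property depending on $k$ holds \emph{eventually} if, for $(\mu\otimes\PP)$-almost every $(y,\omega)$, it holds for all large $k$. By the Borel--Cantelli lemma, it is enough that it fails with probability $O(2^{-k})$.

\step{Step 3. Convergence and equivariance.} The set $C_k+[-2w_k,3w_k]$ has measure at most $5w_k/L_k\leq2^{-k}$, by invariance. If $y$ is outside it, then with probability $1-2^{-k}$ we have $a_k(y+t)=0$ and $b_k(y+t)=1$ for all $|t|\leq w_k$. In that case, since $J_{k-1}\leq w_k$,
\[
F_k(y)-F_{k-1}(y)=O_k(\{J_{k-1}<|t|\leq J_k\},0)+W_k(\{w_k<|t|\leq J_k\},0).
\]
By \eqref{tail}, (P3) and (P5), the right side has $L^2$-norm at most $2^{2-k}\eta_{k-1}$. Hence $\norm{F_k(y)-F_{k-1}(y)}\leq\eta_{k-1}$ eventually. So $\Phi(y)=\lim F_k(y)$ exists almost everywhere and, by (P4), eventually
\begin{equation}\label{approx}
\norm{T_s\Phi(y)-T_sF_k(y)}\leq\delta_k\qquad(0\leq s\leq3L_k).
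\end{equation}

For $0\leq s\leq k$, the vectors $T_sF_k(y)$ and $F_k(y+s)$ are the sums of the terms $\beta_{i,k}(y+t)v_i(s-t)$ over $|t|\leq J_k$ and over $|t-s|\leq J_k$, respectively. For each $i$ they differ in at most $2(k+1)$ terms, all with $|s-t|\geq J_k-k$. Their distance is therefore at most $\Gamma_k(J_k-k)\leq2^{-k}$. Consequently, for every $\omega$, if $\Phi(y)$ exists then so does $\Phi(y+s)$, and
\begin{equation}\label{equiv}
\Phi(y+s)=T_s\Phi(y)\qquad(s\geq0).
\end{equation}

\step{Step 4. Dense orbits.} In this step and the next we omit the index $k$ from the parameters. Let $t_0\in[0,2L]$ be the first non-negative time with $y+t_0\in C_k$. Let $m$ be the message of this point, $\eps_1,\dots,\eps_n$ its signs, and $\alpha_m=\alpha(k,m)$. Since $b_k(y+t)=0$ for $t\in[t_0-w,t_0+2w]$, \eqref{tail} and (P3) give, for each non-random $s\in[t_0,t_0+w]$,
\begin{equation}\label{word}
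T_sF_k(y)=\sum_{l=1}^n\eps_l(\alpha_m)_l\,v_k(s-t_0-lN)+e(s),\qquad\norm{e(s)}_2\leq\theta.
\end{equation}
For even $k$ and $j\leq k$, it follows that
\[
\norm{T_{t_0+jN}F_k(y)-\eps_jv_k(0)}_2\leq\gamma_k(N)+\theta\leq4^{-k}.
\]
With probability at least $1-k4^{-k}-2^{-k}$, these $k$ vectors all have norm at most $2^{-k}$ and one of $\eps_1,\dots,\eps_k$ equals $1$. By \eqref{approx}, the orbit of $\Phi(y)$ eventually passes within $2^{1-k}$ of $v_k(0)$, for even $k$. Thus $\Phi(y)$ has a dense orbit for almost every $(y,\omega)$.

\step{Step 5. Reading the messages.} Let $k$ be odd. By (P1), $g$ and $N$ satisfy the assumption of Lemma \ref{ball}, whose notation we keep. Put $\Lambda=[0,2L]\cap n^{-2}\Z$ and
\[
\Sigma_t(x)=(x^*T_{t+jN}x)_{1\leq j\leq n}\in\R^n\qquad(t\in\Lambda).
\]
Let $t^*\in\Lambda$ satisfy $t_0-n^{-2}<t^*\leq t_0$, and let $D=\operatorname{diag}(\eps_1,\dots,\eps_n)$. By (P3), the entries of $G_{t^*-t_0}-G_0$ have modulus at most $\delta/n$. Also $\sum_j\norm{e(t^*+jN)}^2\leq\delta^2n$, except with probability at most $\theta^2/\delta^2\leq4^{-k}$. So \eqref{word} shows that eventually
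\begin{equation}\label{true}
|\Sigma_{t^*}(F_k(y))-G_0D\alpha_m|\leq2\delta\sqrt n .
\end{equation}

Conversely, we claim that the following holds eventually.
\begin{itemize}
\item[$(*)$] For every $t\in\Lambda$, every message $m$ and every diagonal sign matrix $D$ such that $|\Sigma_t(F_k(y))-G_0D\alpha_m|\leq4\delta\sqrt n$, there is $t'$ with $|t-t'|<\tau_0$, $y+t'\in C_k$ and $m_k(y+t')=m$.
\end{itemize}

Fix $y$. For each integer $0\leq q\leq2^{k+5}$ there is at most one $t'$ with $y+t'\in C_k$ and $|t'-qw|\leq4w$. If it exists, denote its message by $m'$ and its sign matrix by $D'$. Let $I_q\subset[-J,J]$ consist of the times $t''+lN$, $1\leq l\leq n$, coming from all the other visits $t''$ to $C_k$. Its distance from $[qw,(q+2)w]$ is at least $w$. By \eqref{tail} and (P3),
\[
\E\sum_q\sum_{i=0}^{2w}\norm{W_k(I_q,qw+i)}^2\leq2^{k+6}\cdot3w\,\theta^2\leq2^{-k}\delta^2n/M^2.
\]
So, with probability at least $1-2^{-k}$, the double sum is at most $\delta^2n/M^2$. Suppose that this happens. Take $t\in\Lambda$ and $q=\lfloor t/w\rfloor$. The numbers $t+jN-qw$ lie in $[0,2w]$ and have distinct integer parts, and $W_k(I_q,s+h)=T_hW_k(I_q,s)$ for $h\geq 0$. Therefore
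\begin{equation}\label{near}
|\Sigma_t(F_k(y))-o_t-G_{t-t'}D'\alpha_{m'}|\leq\delta\sqrt n .
\end{equation}
Here $o_t=(x^*O_k([-J,J],t+jN))_j$ does not involve the codewords of level $k$, and the last term is absent if $t'$ does not exist.

Now fix $(t,m,D)$ for which the conclusion of $(*)$ is false; this is not a random condition. If the hypothesis of $(*)$ and \eqref{near} both hold, then $|A\alpha_m-z|\leq5\delta\sqrt n$, where $(A,z)$ is independent of $\alpha_m$ and is given as follows.
\begin{itemize}
\item If $t'$ does not exist, then $A=G_0D$ and $z=o_t$.
\item If $m'\neq m$, then $A=G_0D$ and $z=o_t+G_{t-t'}D'\alpha_{m'}$.
\item If $m'=m$, then $|t-t'|\geq\tau_0$, $A=G_0D-G_{t-t'}D'$ and $z=o_t$.
\end{itemize}
Lemma \ref{ball} applies conditionally in each case. Summing over $(t,m,D)$ and using (P2) and (P3), we get a total probability of at most
\[
3Ln^2\cdot p_k^{4L}\cdot2^n\cdot e^{2\pi n}(40\delta)^{n/4}\leq3Ln^22^{-n}\leq2^{-k}.
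\]
This proves the claim.

\step{Step 6. Conclusion.} By Fubini's theorem we can fix $\omega$ and a Borel set $Y_1$ of full measure such that, for $y\in Y_1$, the vector $\Phi(y)$ exists and has a dense orbit, and \eqref{approx}, \eqref{true} and $(*)$ hold for all large odd $k$.

Suppose that $y,y'\in Y_1$ and $\Phi(y)=\Phi(y')$. For large odd $k$, take $t_0,t^*,m,D$ associated with $y$. By \eqref{approx} for both points and \eqref{true} for $y$, the hypothesis of $(*)$ holds for $y'$ at $t^*$. So $m_k(y'+t')=m_k(y+t_0)$ for some $t'$ with $|t'-t_0|\leq\tau_0+1$. With $i=\lfloor t_0\rfloor$, this gives
\[
d(y+t_0-i,\ y'+t'-i)\leq2^{-k}.
\]
The times $t_0-i$ and $t'-i$ are bounded independently of $k$. Passing to a subsequence, we find that $y$ and $y'$ lie on the same orbit, say $y'=y+\tau$ with $\tau\geq0$. By \eqref{equiv}, $T_\tau\Phi(y)=\Phi(y)$. A dense orbit is not periodic, so $\tau=0$. Thus $\Phi$ is injective on $Y_1$.

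We pass to frequent hypercyclicity as in \cite[Proposition 2.4]{Gr2}. Let $U$ be open and non-empty, and let $h$ be the conditional expectation of $1_U\circ\Phi$ with respect to the invariant sets. The invariant set $\{h=0\}$ meets $\Phi^{-1}(U)$ in a null set. Hence almost every $y$ in it has $T_t\Phi(y)\notin U$ for all rational $t\geq0$, which forces $\mu(h=0)=0$. So $\mu(\Phi^{-1}(U))>0$ and, by Birkhoff's theorem, $\{t:T_t\Phi(y)\in U\}$ has density $h(y)>0$ for almost every $y$. Using a countable base and shrinking $Y_1$, we may assume that $\Phi(Y_1)$ consists of frequently hypercyclic vectors.

Finally let $Y_0=\{y: y+t\in Y_1\text{ for almost every }t\in\R\}$. This set is Borel, invariant and of full measure. By \eqref{equiv}, $\Phi$ is defined on $Y_0$ and satisfies (i) and (ii). It is injective there, because any two points of $Y_0$ are moved into $Y_1$ by a common $t\geq0$. An injective Borel map between standard Borel spaces is an isomorphism onto its Borel image, and the proof is complete.
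\end{proof}

\begin{corollary}\label{op}
Let $T$ be an operator on $X$. Suppose that the vectors $x_0$ for which there is a sequence $(x_n)_{n\in\Z}$, with $Tx_n=x_{n+1}$ and $\sum\eps_nx_n$ almost surely convergent, span a dense subspace. Then every aperiodic invertible probability preserving system on a standard space is isomorphic to $(X,\nu,T)$ for some $\nu$ with full support. This applies to every operator satisfying the Frequent Hypercyclicity Criterion.
\end{corollary}

\begin{proof}
Repeat the proof with all times in $\Z$. The sequences $(x_n)$ are already pulses, by (A1). Take for $C_k$ a Borel set which is maximal $L_k$-separated on each orbit, see (A6). In Step 5 use $\Lambda=[0,2L]\cap\Z$ and $t^*=t_0$.
\end{proof}

\begin{remark}
The null set in Theorem \ref{main} cannot be dispensed with, for any semigroup. Consider the flow $(z_1,z_2)+t=(e^{it}z_1,e^{i\sqrt2t}z_2)$ on the torus, whose time-one map is minimal, and a Borel equivariant map $\Phi$ defined everywhere. By Baire's theorem, some set $\{\norm{\Phi}\leq a\}$ is comeagre in a non-empty open set. A generic point then visits $\{\norm{\Phi}\leq a\}$ with bounded gaps, so its image has a bounded orbit and (ii) fails.
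\end{remark}

The eigenvector conditions of \cite[Corollary 2.3]{MP} imply the hypotheses of Theorem \ref{MP}, so they now give universality. This covers the Ornstein--Uhlenbeck semigroups considered there. On spaces of type $2$, such as $L^p$ with $2\leq p<\infty$, no smoothness is needed.

\begin{corollary}\label{eigen}
Let $X$ be complex and of type $2$, and let $A$ be the generator of $\T$. Let $f_j:K_j\to X$ be measurable maps on measurable sets $K_j\subset\R$, with $Af_j(s)=isf_j(s)$. Suppose that no non-zero $\varphi\in X'$ satisfies $\varphi\circ f_j=0$ almost everywhere for all $j$. Then $\T$ satisfies the Rademacher Criterion, and so it is universal.
\end{corollary}

\begin{proof}
Let $E\subset K_j$ be a measurable set on which $f_j$ is bounded, contained in an interval of length $2\pi$. By (A2), $u(t)=\int_Ee^{its}f_j(s)\,ds$ is a Rademacher orbit. A functional annihilating all the vectors $u(0)$ vanishes almost everywhere on each $f_j$, so it is zero.
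\end{proof}

\section{Bernoulli measures}\label{bern}

We call an invariant probability measure $\nu$ \emph{Bernoulli} if $(X,\nu,T_1)$ is a factor of a two-sided Bernoulli shift, and \emph{square integrable} if $\int\norm{x}^2d\nu<\infty$. We use the same words for a single operator.

The following observation will be used twice. Let $\sum F_i$ be an $L^2$-convergent series of independent random vectors, each having $0$ in the support of its law. Then the support of the sum contains every finite sum $x_1+\dots+x_n$ with $x_i$ in the support of $F_i$. Indeed, a remote tail is small with positive probability, and the finitely many other terms can be prescribed approximately and independently.

\begin{theorem}\label{type}
Consider the following conditions:
\begin{itemize}
\item[(i)] $\T$ satisfies the Rademacher Criterion;
\item[(ii)] $\T$ has a square integrable Bernoulli measure with full support.
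\end{itemize}
Then {\rm (i)} implies {\rm (ii)}. If $X$ has type $p$ for some $p>1$, the two conditions are equivalent, and in particular {\rm (ii)} implies that $\T$ is universal.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). This is a variant of the constructions in \cite{MuP,Ag}. Let $v$ be a pulse. In a Poisson process of intensity $\lambda$ on $\R$, marked with independent signs, keep the points $t$ having no other point within distance $1$, and put $F=\sum_t\eps_tv(-t)$. The series converges in $L^2$, and translating the process by $-s$ turns $F$ into $T_sF$. For every $r$,
\[
\norm{F}_2\leq\gamma_v(r)+\gamma_v(0)\sqrt{2r\lambda},
\]
so $\norm{F}_2\to0$ as $\lambda\to0$. Conditioning on the process in a long interval $[-r,r]$, we see that $0$ and $v(0)$ belong to the support of $F$. Take independent such vectors $F_i$, with $\norm{F_i}_2\leq2^{-i}$, for pulses whose values at $0$ are dense. The law of $\sum F_i$ is invariant, square integrable and has full support. It is Bernoulli, since the restrictions of the processes to the intervals $[n,n+1[$ are independent and identically distributed.

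(ii)$\Rightarrow$(i). Every Bernoulli shift is a factor of the shift $\sigma$ on $(\{\pm1\}^\N)^\Z$. So there is a square integrable $X$-valued map $f$ on this space, whose law has full support, with $f\circ\sigma=T_1f$. Let $W$ be a Walsh function, that is, a non-empty finite product of distinct coordinates. Put $W_n=W\circ\sigma^{-n}$ and $x_n=\E(fW_n)$. Then $T_1x_n=x_{n+1}$, so $(x_n)$ extends to a complete orbit.

A non-empty product of distinct $W_n$ is again a Walsh function, as one sees from its leftmost coordinates. Hence the $W_n$ are independent uniform signs. By (A3), the partial sums of $\sum W_n\E(fW_n)$ are uniformly bounded operators of $f\in L^2(X)$. They converge when $f$ depends on finitely many coordinates, hence for all $f$. So our orbit is a Rademacher orbit. If $\varphi\in X'$ annihilates $\E(fW)$ for every $W$, then $\varphi\circ f$ is almost surely constant, and full support gives $\varphi=0$.
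\end{proof}

The same proof works for operators. We now show that in that setting the assumption on $X$ cannot be dropped. In particular, universality is not a consequence of the existence of a mixing measure with full support.

\begin{theorem}\label{counter}
There is an invertible operator $T$ on a real separable Banach space $X\neq\{0\}$ which has a square integrable Bernoulli measure with full support and is not universal. In fact, for a certain odometer $Y$, every measurable $\Phi:Y\to X$ with $\Phi(y+1)=T\Phi(y)$ vanishes almost everywhere.
\end{theorem}

\begin{proof}
Let $q_k=64^k$, $r_1=1$ and $r_{k+1}=q_kr_k$. Let $Y=\varprojlim\Z/r_k\Z$, with Haar measure $\mu$, and $Y_k=\{y\equiv0\bmod r_k\}$. Let $\Omega=\{\pm1\}^\Z$, with uniform measure $m$ and shift $(\sigma\omega)_i=\omega_{i+1}$. A \emph{$k$-set} is a subset of $\Omega$ that depends only on the coordinates $0,\dots,r_k-1$.

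A \emph{test of order} $l\geq2$ is a locally constant map $B_l$ from $Y_l$ to the $l$-sets of measure at most $4^{-l}/2$. For $k\geq l$ and $y\in Y_{k+1}$, define inductively
\[
B_{k+1}(y)=\big\{\omega:\ \#\{0\leq j<q_k:\sigma^{jr_k}\omega\in B_k(y+jr_k)\}\geq4^{-k}q_k\big\}.
\]
By Hoeffding's inequality and induction, $m(B_{k+1}(y))\leq\exp(-4^k/2)\leq4^{-k-1}/2$. For large $k$, the set $B_k(y)$ does not depend on $y\in Y_k$. There are countably many tests, and we enumerate them. Let $A_k$ be the union of the sets $B_k$ over those of the first $k$ tests which have order less than $k$ and for which $B_k$ is constant. Then $\sum_kr_k\,m(A_k)^{1/2}<\infty$.

\step{The operator.} For a finitely additive real function $\nu$ on the clopen subsets of $\Omega$, let $T\nu=\nu\circ\sigma^{-1}$. For a $k$-set $A$, let $|\nu|_k(A)$ be the sum of $|\nu(u)|$ over the minimal non-empty $k$-sets $u\subset A$. Put
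\[
p(\nu)=\sum_k\max_{0\leq n<r_k}\big(2^{-k}|T^{-n}\nu|_k(\Omega)+|T^{-n}\nu|_k(A_k)\big),\qquad
\norm{\nu}=\sum_{n\in\Z}2^{-|n|}p(T^n\nu).
\]
The space $Z=\{\nu:\norm{\nu}<\infty\}$ is complete, and it is separable because it embeds in an $\ell^1$-sum of finite-dimensional spaces. The operator $T$ is bounded and invertible on $Z$. The Dirac map $f(\omega)=\delta_\omega$ satisfies $f\circ\sigma=Tf$ and
\[
\norm{f}_2\leq3\Big(1+\sum_kr_k\,m(A_k)^{1/2}\Big)<\infty.
\]
Let $K$ be the support of its law, and let $X$ be the closed span of $K-K$. Then $X\neq\{0\}$, $TX=X$, and $\nu(\Omega)=0$ for $\nu\in X$.

Obtain $\omega'$ from $\omega$ by resampling each coordinate independently with probability $\lambda$, and put $f_\lambda=f(\omega)-f(\omega')$. Approximating $f$ by functions of finitely many coordinates, we get two facts. First, $\norm{f_\lambda}_2\to0$ as $\lambda\to0$. Second, conditionally on all coordinates in $[-n,n]$ being resampled, $f_\lambda$ converges in law as $n\to\infty$ to the difference of two independent copies of $f$. So the support of $f_\lambda$ contains $K-K$. Let $(c_i)$ list each rational number infinitely often, and take independent $f_{\lambda_i}$ with $\sum|c_i|\norm{f_{\lambda_i}}_2<\infty$. The law of $\sum c_if_{\lambda_i}$ is a square integrable Bernoulli measure with support $X$.

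\step{Equivariant maps.} Suppose that $\nu_y=\Phi(y)$ is not almost everywhere zero. Then there is a Walsh function $h$, depending on coordinates in some interval $[0,d]$, such that $\phi(y)=\int h\,d\nu_y$ satisfies $2\theta:=\int\min(|\phi|,1)\,d\mu>0$.

Let $y_k$ be the point of $Y_k$ of the form $y-n$, $0\leq n<r_k$. Conditional expectation given $y_k$ is the average over $y_k,\dots,y_k+r_k-1$. By the reverse martingale theorem and ergodicity, these averages of a bounded function converge almost everywhere to its integral. Put $V_k(y)=|\nu_{y_k}|_k(\Omega)$. Since $p(\nu_y)<\infty$, almost everywhere
\begin{equation}\label{small}
2^{-k}V_k(y)\to0,\qquad|\nu_{y_k}|_k(A_k)\to0.
\end{equation}
In particular, the measure of $G_l=\{V_k\leq2^k\text{ for all }k\geq l\}$ tends to $1$.

For $y\in Y_l$ let
\[
h_y=\frac1{r_l}\sum_{0\leq n<r_l-d}\operatorname{sgn}\phi(y+n)\;h\circ\sigma^n,\qquad B'(y)=\{|h_y|\geq4^{-l}\}.
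\]
The functions $h\circ\sigma^n$ are orthonormal, so $m(B'(y))\leq16^l/r_l\leq4^{-l}/2$ for large $l$. Moreover
\[
\frac1{r_l}\sum_{0\leq n<r_l-d}|\phi(y+n)|=\int h_y\,d\nu_y\leq|\nu_y|_l(B'(y))+4^{-l}|\nu_y|_l(\Omega).
\]
Hence $|\nu_{y_l}|_l(B'(y_l))\geq\theta$ with probability tending to $1$. The map $B'$ is measurable and takes finitely many values, so it agrees with a test outside a set of arbitrarily small measure. We can therefore fix $l$ with $2^{2-l}<\theta/2$ and a test of order $l$ such that, with $\psi_k(y)=|\nu_{y_k}|_k(B_k(y_k))$, the set $H=G_l\cap\{\psi_l\geq\theta\}$ has measure at least $1/2$.

For $z\in Y_{k+1}$, equivariance and the triangle inequality give
\[
|\nu_{z+jr_k}|_k(B_k(z+jr_k))\leq|\nu_z|_{k+1}(\sigma^{-jr_k}B_k(z+jr_k))\qquad(0\leq j<q_k).
\]
Averaging over $j$ and using the definition of $B_{k+1}$, we get
\[
\E(\psi_k\mid y_{k+1})\leq\psi_{k+1}+4^{-k}V_{k+1}.
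\]
It follows by induction that
\[
\psi_k\geq\theta\,\mu(H\mid y_k)-\sum_{l\leq i<k}2^{1-i}\qquad(k\geq l).
\]
Indeed, this is clear for $k=l$. Where $V_{k+1}>2^{k+1}$ we have $\mu(H\mid y_{k+1})=0$, and elsewhere the preceding inequality applies. Thus $\liminf\psi_k\geq\theta/2-2^{2-l}>0$ almost everywhere. But $B_k\subset A_k$ for large $k$, which contradicts \eqref{small}.
\end{proof}

We have not characterized universality in general. In particular, we do not know whether, on a Hilbert space, a Bernoulli measure with full support and no moment assumption implies universality. See \cite{Zh} for shifts that have models with full support although their non-trivial invariant measures have no finite moments.

\section{Translation semigroups}\label{transl}

Let $\rho$ be an admissible weight on $[0,+\infty[$, as in \cite[Section 3]{MP}. In particular, there are $A,B>0$ with $A\rho(s)\leq\rho(t)\leq B\rho(s+1)$ for $t\in[s,s+1]$. Let $L^p_\rho$, $1\leq p<\infty$, be the space $L^p(\rho\,dx)$. Let $C_0^\rho$ be the space of continuous $f$ with $f\rho\to0$ at infinity, normed by $\sup|f|\rho$. On both spaces consider $T_tf=f(\cdot+t)$. Frequent hypercyclicity of these semigroups was studied in \cite{MP,MM}, and the next result is the continuous analogue of a theorem of Grivaux \cite{Gr3} on weighted shifts.

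\begin{proposition}
For the translation semigroup on $L^p_\rho$ (respectively, on $C_0^\rho$), the following are equivalent:
\begin{itemize}
\item[(i)] $\int_0^\infty\rho<\infty$ (respectively, $\rho(t)\to0$ as $t\to\infty$);
\item[(ii)] the Rademacher Criterion holds;
\item[(iii)] the semigroup is universal;
\item[(iv)] there is an invariant probability measure $\nu$ with full support.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (i). For $f\in C_c(\R)$, let $u(t)$ be the restriction of $f(\cdot+t)$ to the half-line. The finite sums $\sum\pm u(n)$ over $|n|\geq r$ are uniformly bounded functions, which vanish on an initial interval whose length tends to infinity with $r$. So $\sum u(n)$ converges unconditionally, and (ii) follows. Theorem \ref{main} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear.

Assume (iv). On $C_0^\rho$, the number $\nu(|f(t)|>1)$ is positive and independent of $t$, while $\rho(t)f(t)\to0$ for every $f$. Hence $\rho(t)\to0$. On $L^p_\rho$, put $Z_n(f)=\int_n^{n+1}|f|^p$. Then $c=\nu(Z_n>1)$ is positive and independent of $n$, and $A\sum\rho(n)Z_n(f)\leq\norm{f}^p$. Integrating over a ball of measure at least $1-c/2$ gives $\sum\rho(n)<\infty$, hence (i).
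\end{proof}

The last example is a version for translations of the Kalisch operators, see \cite[Section 1]{BM}.

\begin{example}
Let $K\subset\R$ be a non-empty compact set, disjoint from the countable group $2\pi\mathbb Q+\Z+\sqrt2\,\Z$, all of whose non-empty relatively open subsets have positive measure. Let $X$ be the closed span of the functions $e_s(x)=e^{isx}$, $s\in K$, in the complex Hilbert space $L^2(\R,dx/(1+x^2))$. Since $s\mapsto e_s$ is continuous, Corollary \ref{eigen} shows that the translation semigroup on $X$ is universal.

Every element of $X$ is a tempered distribution with spectrum in $K$, so $T_1$ has no non-zero periodic point. The hypotheses of Theorem \ref{MP} make $T_1$ chaotic \cite[Section 2]{MP}, so they fail here. Thus the Rademacher Criterion is strictly weaker, even on Hilbert spaces.

The example also shows that $\Phi$ cannot be required to be integrable in Theorem \ref{main}. For the flow $(e^{it}z_1,e^{i\sqrt2t}z_2)$ on the torus, the Fourier coefficients of an integrable equivariant map would be multiples of functions $e_s$ with $s\in\Z+\sqrt2\,\Z$. As they belong to $X$, they would all vanish.
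\end{example}

\section{Appendix}

We collect here the results used above. For (A1) and (A2), see \cite[Chapters 6 and 9]{HNVW}.

\begin{itemize}
\item[(A1)] A series $\sum\eps_nx_n$ in a Banach space converges almost surely if and only if it converges in $L^2$. For real $|a_j|\leq b$ we have $\norm{\sum a_j\eps_jx_j}_2\leq b\norm{\sum\eps_jx_j}_2$. If $\zeta_j$ are independent centred real variables with $|\zeta_j|\leq b$, then $\norm{\sum\zeta_jx_j}_2\leq2b\norm{\sum\eps_jx_j}_2$.

\item[(A2)] If $X$ has type $2$, $I$ is an interval, $f\in L^2(I;X)$ and $(h_n)$ is orthonormal in $L^2(I)$, then $\sum\eps_n\int_Ih_nf$ converges almost surely. (The corresponding Gaussian series converges, and it dominates the Rademacher series.)

\item[(A3)] (Pisier \cite{Pi}.) If $X$ has type $p>1$, there is $C$ such that $\norm{\sum\eps_n\E(\eps_nf)}_2\leq C\norm{f}_2$ for every square integrable $X$-valued $f$ and every finite family of independent uniform signs on the same probability space.

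\item[(A4)] (Varadarajan \cite{Va}.) A Borel action of $\R$ or $\Z$ on a standard Borel space is Borel isomorphic to the restriction, to an invariant Borel set, of a continuous action on a compact metric space.

\item[(A5)] For a free Borel action of $\R$ and $L>0$, there is a Borel set $C$ such that each $\{t:y+t\in C\}$ is a bi-infinite sequence with gaps in $[L,2L]$. By Slutsky's theorem \cite{Sl}, one can even take all gaps in $\{L,\sqrt2L\}$.

\item[(A6)] (Kechris, Solecki and Todorcevic \cite{KST}.) A locally finite Borel graph has a proper Borel colouring with countably many colours, and a Borel maximal independent set.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Ag} K. Agneessens, \emph{Frequently hypercyclic random vectors}, arXiv:2204.10091.
\bibitem{BaG} C. Badea and S. Grivaux, \emph{Unimodular eigenvalues, uniformly distributed sequences and linear dynamics}, Adv. Math. 211 (2007).
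\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006).
\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Mixing operators and small subsets of the circle}, J. Reine Angew. Math. 715 (2016); arXiv:1112.1289.
\bibitem{BGE} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{CM} N. Chandgotia and T. Meyerovitch, \emph{Borel subsystems and ergodic universality for compact $\Z^d$-systems via specification and beyond}, arXiv:1903.05716.
\bibitem{GW} E. Glasner and B. Weiss, \emph{A universal hypercyclic representation}, J. Funct. Anal. 268 (2015); arXiv:1401.2019.
\bibitem{Gr1} S. Grivaux, \emph{A probabilistic version of the Frequent Hypercyclicity Criterion}, Studia Math. 176 (2006).
\bibitem{Gr2} S. Grivaux, \emph{A new class of frequently hypercyclic operators}, arXiv:1001.2026.
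\bibitem{Gr3} S. Grivaux, \emph{Some new examples of universal hypercyclic operators in the sense of Glasner and Weiss}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1410.2957.
\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.
\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).
\bibitem{MM} E. M. Mangino and M. Murillo-Arcila, \emph{Frequently hypercyclic translation semigroups}, arXiv:1407.4637.
\bibitem{MP} E. M. Mangino and A. Peris, \emph{Frequently hypercyclic semigroups}, Studia Math. 202 (2011); arXiv:1006.0605.
\bibitem{MuP} M. Murillo-Arcila and A. Peris, \emph{Strong mixing measures for $C_0$-semigroups}, arXiv:1303.0327.
\bibitem{Pi} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. 115 (1982).
\bibitem{Sl} K. Slutsky, \emph{Regular cross sections of Borel flows}, J. Eur. Math. Soc. 21 (2019); arXiv:1507.02252.
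\bibitem{Va} V. S. Varadarajan, \emph{Groups of automorphisms of Borel spaces}, Trans. Amer. Math. Soc. 109 (1963).
\bibitem{Zh} G. Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292.
\end{thebibliography}

\end{document}
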